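\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\bL}{\mathbf L}
\newcommand{\bO}{\mathbf O}
\newcommand{\id}{\mathrm{id}}

\title{Normal Forms and the Geometric Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Fix a compact Lie group $G$ and a finite normal subgroup $N$, and put $J=G/N$. We compute the geometric $N$-fixed points of a smash power of a commutative ring spectrum by listing its points and seeing which of them are fixed.

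The idea is already visible for monomials. Let $N$ act freely on a set $X$ of commuting variables. An invariant monomial is a product of norms $\prod_{n\in N}nx$, so it is the same thing as a monomial in the variables $X_N=X/N$.

The counterpart for a commutative orthogonal ring spectrum $A$ and a $G$-space $X$ is the \emph{geometric diagonal}
\[
\Delta\colon \bigwedge_{X_N}A\longrightarrow \Phi^N\bigwedge_XA .
\]
Brun, Dundas and Stolz \cite[Theorems 6.3.6 and 6.3.7]{BDS}, building on the theses of Kro \cite{Kro} and Stolz \cite{Stolz}, show that it is a natural isomorphism of $J$-spectra when $A$ is $\Sp$-cofibrant and $X$ is free and cofibrant. They assume that $N\subseteq G$ is ``orthogonally final'' and that $G$ has ``simplicial approximations''. They verify both conditions for tori and leave the general case open. When $X=G$ is the circle, the isomorphism is the cyclotomic structure on topological Hochschild homology.

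Their proof starts from finite smash powers of spectra. It builds an equivariant cell structure on these, computes the geometric fixed points of the cells, and shows that cofibrant commutative rings are cofibrant enough as spectra. It then passes to infinite sets and to simplicial sets, and reaches $G$ by subdivision and the density of the elements of finite order. The other route we know also starts from finite smash powers, through the diagonal of Hill, Hopkins and Ravenel \cite[Proposition B.209]{HHR}. It is carried out for the circle in \cite{ABGHLM}; see also \cite{BM}.

We use none of these steps or results. Every non-base point of a ring built from cells is uniquely a monomial in the open cells, and this applies to $\bigwedge_XA$ for any space $X$. The observation about invariant monomials then gives a formula for the inverse of $\Delta$, and $G$-equivariance can be read off from the formula. The result is Theorem~\ref{main}:
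\begin{quote}
for every $\Sp$-cofibrant $A$ and every $G$-space $X$ on which $N$ acts freely, $\Delta$ is a natural isomorphism of commutative orthogonal $J$-ring spectra.
\end{quote}
The two conditions on $G$ and $N$ disappear, and so does the cofibrancy of $X$.

Several ingredients have precedents. Describing a tensor by labelled configurations goes back to McCord, and was adapted to ring spectra by Kuhn \cite{Kuhn}. Labels that are orthogonal subspaces occur in Segal's work \cite{Segal}. Closest in spirit is \cite[Section 2]{BHM}, where Blumberg, Hill and Mandell use invariant configurations to motivate the derived form of the formula. The filtration in Lemma~\ref{onecell} is the usual one for free extensions of monoids \cite{SS}, \cite[Proposition B.2]{White}. Lemma~\ref{extend} extends the cases treated in \cite{Kro,BDS}; compare \cite[Section 4]{DMPSW}. What we add is the use of a point-set normal form to write down the inverse, and the proof that this inverse is continuous.

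\section*{Organization}

Section~\ref{sec:normal} establishes the normal form. In Section~\ref{sec:fixed} we apply it to fixed points and construct a map $r\colon\Phi^N\bigwedge_XA\to\bigwedge_{X_N}A$. In Section~\ref{sec:diag} we define $\Delta$ and show that $r$ is its inverse. Section~\ref{sec:after} is not needed for the proof. It recovers the theorem for finite smash powers of spectra and comments on the conventions.

\section*{Notation}

\begin{enumerate}
\item Spaces are compactly generated and weak Hausdorff. We use the following standard facts \cite[Appendices A and B]{Schwede}. Pushouts along closed inclusions, colimits of well-ordered sequences of closed inclusions, and orbit spaces of compact groups have the usual underlying sets and the quotient topology. Closed inclusions are stable under the first two constructions. Fixed point subspaces are closed, and they commute with the first two constructions.

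\item For finite dimensional inner product spaces, $\bL(V,V')$ is the space of isometric embeddings. The Thom space $\bO(V,V')$ consists of a base point and the pairs $(f,u)$ with $f\in\bL(V,V')$ and $u\perp fV$. Orthogonal spectra are based continuous functors on $\bO$, and $f_*$ denotes the effect of $(f,0)$. A group that acts on both $B$ and $V$ acts diagonally on $B(V)$. Representations are orthogonal.

\item A \emph{ring} is a commutative orthogonal ring spectrum. Let $W_1,\dots,W_k\subseteq V$ be pairwise orthogonal, let $b_i\in B(W_i)$, and let $v\in V$ be orthogonal to all the $W_i$. The unit and multiplication of a ring $B$ give a point
\[
v\cdot b_1\cdots b_k\in B(V),
\]
which we read as the base point if $v=\infty$. This product is associative and independent of the order of the factors, and the product of orthogonal vectors is their sum. The morphism $(f,u)$ sends the point above to $(u+fv)\cdot f_*b_1\cdots f_*b_k$.

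\item The smash power $\bigwedge_XA$ is the tensor of the ring $A$ with the unbased space $X$. Thus ring maps out of it are continuous $X$-indexed families of ring maps out of $A$. We write $a\mapsto x\otimes a$ for the universal family.

\item\label{scale} If $N$ acts on $V$, we give $V^N$ the inner product $|N|^{-1}\langle-,-\rangle$. This makes the diagonal $U\to(U^{\oplus N})^N$ an isometry, which is how it is used in \cite[Definition 5.1.1]{BDS}. Remark~\ref{rem:scale} shows that this normalization is forced.

\item The geometric fixed points \cite[V.4]{MM} of a spectrum $B$ with $G$-action are
\[
(\Phi^NB)(U)=\int^{V}\bO(V^N,U)\wedge B(V)^N,
\]
with the diagonal $J$-action. The coend is over the $G$-representations $V$, with morphism spaces $\bO(V,V')^N$. For $y\in B(V)^N$, let $[y]\in(\Phi^NB)(V^N)$ be the class of $\id\wedge y$. A map of spectra $\Phi^NB\to Z$ amounts to based maps $B(V)^N\to Z(V^N)$ that are natural for these morphisms. If $B$ is a ring with $G$-action, then $\Phi^NB$ is a ring with $J$-action, in which $[y][y']=[yy']$ and $[v]=v$ for $v\in V^N$.
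\end{enumerate}

\section{Normal Forms}\label{sec:normal}

In this section we list the points of a ring built from cells, and we describe the topology on its fixed points.

Let $m\geq1$ and let $L$ be an unbased $O(m)$-space. We write $\PP L$ for the free ring on the semi-free spectrum $\bO(\R^m,-)\wedge_{O(m)}L_+$. Ring maps $\PP L\to B$ correspond to $O(m)$-maps $L\to B(\R^m)$.

\begin{dfn}
A \emph{cell ring} $B$ is the colimit of a well-ordered sequence of rings $B_\alpha$, continuous at limit ordinals, with
\[
B_0=\Sp,\qquad B_{\alpha+1}=B_\alpha\wedge_{\PP K_\alpha}\PP L_\alpha .
\]
Here $K_\alpha$ is a closed invariant subspace of an $O(m_\alpha)$-space $L_\alpha$, and $m_\alpha\geq 1$. We say that a group \emph{acts on the cells} if it acts on each pair $(L_\alpha,K_\alpha)$, commuting with $O(m_\alpha)$, so that the attaching maps $\PP K_\alpha\to B_\alpha$ are equivariant.
\end{dfn}

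The $\Sp$-cofibrant rings of \cite{BDS} are the retracts of those cell rings whose cells have the form $(D^q,S^{q-1})\times O(m)/H$. This is all that we need to know about them.

\begin{dfn}
A \emph{letter} from $L$ in $V$ is a point $c=[f,l]$ of $\bL(\R^m,V)\times_{O(m)}L$. Its \emph{support} is $W=f(\R^m)$. It determines a point of $(\PP L)(W)$, and we also write $c$ for the image of this point in any ring under $\PP L$.

For a cell ring $B$, a \emph{word} in $V$ is a finite set $\{c_1,\dots,c_k\}$ of letters from the various $L_\alpha$, with pairwise orthogonal supports, together with a vector $v\in V$ orthogonal to these supports. Its \emph{value} is $v\cdot c_1\cdots c_k\in B(V)$. The word is \emph{reduced} if none of its letters comes from a $K_\alpha$.
\end{dfn}

Orthogonal spectra are $\Sp$-modules for the Day convolution over the orthogonal groups \cite{MMSS}, and semi-free spectra are free modules. So for any ring $B$ the space $(B\wedge\PP L)(V)$ is the finite wedge of the spaces
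\[
P_k=\bL(\R^{d}\oplus\R^{km},V)_+\wedge_{O(d)\times(\Sigma_k\wr O(m))}\bigl(B(\R^d)\wedge (L^k)_+\bigr),
\qquad d=\dim V-km\geq0 .
\]
In other words, its non-base points are listed without repetition by the products
\begin{equation}\label{product}
b\,c_1\cdots c_k ,
\end{equation}
where $\{c_1,\dots,c_k\}$ is a set of letters from $L$ with pairwise orthogonal supports, and $b$ is a non-base point of $B$ evaluated on the orthogonal complement of these supports.

\begin{lemma}\label{onecell}
Let $B$ be any ring and let $B'=B\wedge_{\PP K}\PP L$, where $K\subseteq L$ is closed and invariant.
\begin{enumerate}
\item[(i)] The map $B(V)\to B'(V)$ is a closed inclusion. The products \eqref{product} with all letters from $L\setminus K$ list the non-base points of $B'(V)$ without repetition.
\item[(ii)] If $N$ acts on $V$, $B$ and $(L,K)$, and the attaching map is equivariant, then $(B\wedge\PP L)(V)^N\to B'(V)^N$ is a quotient map.
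\end{enumerate}
\end{lemma}

\begin{proof}
The spectrum $B'$ is the coequalizer of $B\wedge\PP K\wedge\PP L\rightrightarrows B\wedge\PP L$. Hence $B'(V)$ is obtained from $\bigvee_kP_k$ by imposing the relations that absorb a letter from $K$ into $b$ by means of the attaching map. Let $F_k$ be the result of imposing these relations on $P_0\vee\dots\vee P_k$. Then $F_0=B(V)$, and the last $F_k$ is $B'(V)$.

Let $Q_k\subseteq P_k$ consist of the base point and the products with at least one letter from $K$. Absorbing such a letter defines a map $Q_k\to F_{k-1}$. The choice of letter does not matter, because the others can afterwards be absorbed in $F_{k-1}$. The preimage of $Q_k$ in $\bL(\R^d\oplus\R^{km},V)\times B(\R^d)\times L^k$ is the union of the closed sets $\{b=*\}$ and $\{l_i\in K\}$, $1\leq i\leq k$, and the map is continuous on each of them. So $Q_k$ is closed and $Q_k\to F_{k-1}$ is continuous. Comparing universal properties, we get
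\[
F_k=F_{k-1}\cup_{Q_k}P_k .
\]
This is a pushout along a closed inclusion, which gives (i). It remains a pushout after taking fixed points, which gives (ii).
\end{proof}

For a cell ring $B$, let $\widetilde B$ be the coproduct of the rings $\PP L_\alpha$, and let $p\colon\widetilde B\to B$ be the canonical map.

\begin{prop}\label{normalform}
Let $B$ be a cell ring.
\begin{enumerate}
\item[(i)] Taking values is a bijection from the reduced words in $V$ to the non-base points of $B(V)$.
\item[(ii)] If $N$ acts on $V$ and on the cells, then $p\colon\widetilde B(V)^N\to B(V)^N$ is a quotient map.
\end{enumerate}
\end{prop}

\begin{proof}
Colimits of sequences of rings are formed levelwise. So (i) follows by induction from Lemma~\ref{onecell}(i), starting with $\Sp(V)=V\cup\{\infty\}$.

For (ii) we show by induction on $\alpha$ that
\[
(R\wedge\widetilde B_\alpha)(V)^N\longrightarrow(R\wedge B_\alpha)(V)^N
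\]
is a quotient map for every ring $R$ with $N$-action. For $\alpha=0$ it is the identity. For $\alpha+1$ it is induced by the composite
\[
R\wedge\PP L_\alpha\wedge\widetilde B_\alpha\longrightarrow
R\wedge\PP L_\alpha\wedge B_\alpha\longrightarrow R\wedge B_{\alpha+1}.
\]
The induction hypothesis for $R\wedge\PP L_\alpha$ applies to the first map, and Lemma~\ref{onecell}(ii) for $R\wedge B_\alpha$ applies to the second. At a limit ordinal, Lemma~\ref{onecell}(i) shows that the target is the colimit of the earlier targets along closed inclusions, and the claim follows from the earlier cases. Now take $R=\Sp$.
\end{proof}

The ring $\widetilde B$ is free, so its topology is explicit. Let $T(V)$ be the space of tuples $(v,c_1,\dots,c_k)$, $k\geq0$, that are ordered words in $V$, except that $v=\infty$ is allowed. We topologize it as a closed subspace of $\coprod_kS^V\times\Lambda^k$, where $\Lambda$ is the space of all letters in $V$. Writing out the symmetric powers that make up $\widetilde B$, we see that
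\begin{equation}\label{free}
T(V)\longrightarrow\widetilde B(V)
\end{equation}
is the quotient map that forgets the order and collapses $\{v=\infty\}$ to the base point.

\section{Fixed Points}\label{sec:fixed}

From now on $X$ is a $G$-space on which $N$ acts freely, $\bar x\in X_N$ is the orbit of $x$, and
\[
B=\bigwedge_XA,\qquad \overline B=\bigwedge_{X_N}A .
\]
We show that the fixed points of $B$ are products of norms, and we use this to map them to $\overline B$.

\begin{dfn}
A subspace $W$ of an $N$-representation is \emph{free} if its translates $nW$, $n\in N$, are pairwise orthogonal. We then write $NW$ for their sum. The map
\[
t\colon W\to(NW)^N,\qquad t(w)=\sum_{n\in N}nw,
\]
is an isometric isomorphism by Notation~\ref{scale}. The \emph{norm} of $x\in X$ and $a\in A(W)$ is
\[
\nu(x,a)=\prod_{n\in N}(nx\otimes n_*a)\in B(NW)^N .
\]
\end{dfn}

For $w\in W$, $n\in N$, and $a,a'$ defined on orthogonal subspaces of $W$, we have
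\begin{equation}\label{norm}
\nu(x,aa')=\nu(x,a)\,\nu(x,a'),\qquad \nu(x,w)=t(w),\qquad \nu(nx,n_*a)=\nu(x,a).
\end{equation}

Suppose that $A$ is a cell ring with cells $(L_\alpha,K_\alpha)$. Tensors preserve colimits, and $\bigwedge_X\PP L=\PP(X\times L)$ by adjunction. So $B$ is a cell ring with cells $(X\times L_\alpha,X\times K_\alpha)$, on which $G$ acts. Its letters are the $x\otimes c$ with $c$ a letter of $A$. The same holds for $\overline B$, with $X_N$ in place of $X$.

\begin{prop}\label{fixed}
Let $A$ be a cell ring and $V$ a $G$-representation. Every non-base point of $B(V)^N$ has the form
\begin{equation}\label{shape}
y=v\cdot\prod_j\nu(x_j,a_j),\qquad a_j\in A(W_j),
\end{equation}
where the $W_j\subseteq V$ are free, the $NW_j$ are pairwise orthogonal, and $v\in V^N$ is orthogonal to them. The formula
\begin{equation}\label{inverse}
r_V(y)=v\cdot\prod_j(\bar x_j\otimes t_*a_j)
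\end{equation}
gives a well-defined continuous based map $r_V\colon B(V)^N\to\overline B(V^N)$.
\end{prop}

\begin{proof}
By Proposition~\ref{normalform}(i), the reduced word of a fixed point $y$ is invariant. So its vector lies in $V^N$ and $N$ permutes its letters. It permutes them freely, since it acts freely on $X$. Choosing one letter $x_j\otimes a_j$ in each orbit gives an expression \eqref{shape}. Define $r_V(y)$ by applying \eqref{inverse} to this expression. The choices do not matter, because $t\circ n=t$.

Now consider any expression \eqref{shape}. If some $a_j$ is the base point, so are both sides of \eqref{inverse}. Otherwise write $a_j=w_j\cdot\prod_ic_{ji}$ as a reduced word of $A$. By \eqref{norm},
\[
y=\Bigl(v+\sum_jt(w_j)\Bigr)\cdot\prod_{j,i}\nu(x_j,c_{ji}),
\]
and this is the reduced word of $y$. Therefore
\[
r_V(y)=\Bigl(v+\sum_jt(w_j)\Bigr)\cdot\prod_{j,i}(\bar x_j\otimes t_*c_{ji})
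=v\cdot\prod_j(\bar x_j\otimes t_*a_j).
\]
So \eqref{inverse} holds for every expression.

It remains to prove continuity. Let $T'\subseteq T(V)$ be the preimage of the closed subspace $\widetilde B(V)^N$ under \eqref{free}. By Proposition~\ref{normalform}(ii), the composite
\[
T'\longrightarrow\widetilde B(V)^N\longrightarrow B(V)^N
\]
is a quotient map, so it suffices to check continuity on $T'$. A word that is fixed in $\widetilde B(V)$ has its letters permuted freely by $N$. Hence the part of $T'$ with $k$ letters $x_i\otimes c_i$ is the union of finitely many closed sets: the set $\{v=\infty\}$ and, for each free action of $N$ on $\{1,\dots,k\}$, the set where
\[
v\in S^{V^N},\qquad nx_i=x_{ni},\qquad n_*c_i=c_{ni}\qquad\text{for all $n$ and $i$.}
\]
On the first set our map is constant. On each of the others, \eqref{inverse} shows that it is $v\cdot\prod_{i\in I}(\bar x_i\otimes t_*c_i)$, where $I$ is a fixed set of orbit representatives. This is continuous, since $t_*[f,l]=[tf,l]$.
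\end{proof}

\begin{cor}\label{rmap}
If $A$ is a cell ring, there is a map of $J$-spectra $r\colon\Phi^NB\to\overline B$ with $r[y]=r_V(y)$.
\end{cor}

\begin{proof}
A non-base point of $\bO(V,V')^N$ is a pair $(f,u)$ with $f$ an $N$-linear embedding and $u$ fixed. It sends \eqref{shape} to $(u+fv)\cdot\prod_j\nu(x_j,f_*a_j)$. Since $ft=tf$, the maps $r_V$ are natural. Because $N$ is normal, an element $g\in G$ sends \eqref{shape} to $gv\cdot\prod_j\nu(gx_j,g_*a_j)$, and $gt=tg$. So the maps $r_V$ are also $G$-equivariant.
\end{proof}

\section{The Geometric Diagonal}\label{sec:diag}

The diagonal will send $\bar x\otimes a$ to the class of a norm. Norms live in $N$-representations, while $\Phi^N$ is indexed by $G$-representations, so we first extend the bracket notation. Call an $N$-linear isometric embedding $f$ \emph{admissible} if the map $f^N$ of fixed subspaces is an isomorphism.

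\begin{lemma}\label{extend}
Every $N$-representation $V$ has an admissible embedding $f$ in a $G$-representation. For $y\in B(V)^N$, the point
\[
[y]:=(f^N)_*^{-1}[f_*y]\in(\Phi^NB)(V^N)
\]
does not depend on $f$.
\end{lemma}

\begin{proof}
Every representation of a closed subgroup of $G$ embeds in a representation of $G$ \cite[III.4.5]{BtD}. Embed $(V^N)^\perp$ in a $G$-representation $V'$. The image lies in $(V'^N)^\perp$, which is $G$-invariant because $N$ is normal. So $V$ embeds admissibly in $V^N\oplus(V'^N)^\perp$, where $G$ acts trivially on the first summand.

Let $f_1\colon V\to V_1$ and $f_2\colon V\to V_2$ be two choices, and let $h_2$ be the inclusion of $V_2$ in $V_3=V_2\oplus(V_1^N)^\perp$. Define $h_1\colon V_1\to V_3$ to be $h_2f_2f_1^{-1}$ on $f_1V$, and to be the inclusion in the second summand on $(f_1V)^\perp\subseteq(V_1^N)^\perp$. Both $h_i$ are admissible and $h_1f_1=h_2f_2$. By the coend relation, $f_i$ and $h_if_i$ give the same point.
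\end{proof}

It follows that the extended brackets are natural for isomorphisms of $N$-representations. They still satisfy $[v]=v$, and taking direct sums of embeddings shows that $[y][y']=[yy']$.

Now let $A$ be any ring. Regard an inner product space $U$ as a free subspace of $NU=U\otimes\R[N]$, and define
\[
\delta_x\colon A(U)\to(\Phi^NB)(U),\qquad \delta_x(a)=t_*^{-1}[\nu(x,a)] .
\]
This is continuous in $(x,a)$ and natural for isometric isomorphisms of $U$. By naturality of the brackets, the same formula holds when $U$ is a free subspace of any $N$-representation. The first two identities in \eqref{norm} say that $\delta_x$ preserves products and the unit, so it is a ring map. The third, together with $t\circ n=t$, gives $\delta_{nx}=\delta_x$. Thus the $\delta_x$ form a continuous family of ring maps indexed by $X_N$.

\begin{dfn}
The \emph{geometric diagonal} $\Delta\colon\overline B\to\Phi^NB$ is the ring map determined by this family. Equivalently, it is the unique ring map such that
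\begin{equation}\label{diagonal}
\Delta(\bar x\otimes t_*a)=[\nu(x,a)]
\end{equation}
for every free subspace $W$ of an $N$-representation, $a\in A(W)$ and $x\in X$.
\end{dfn}

This description shows that $\Delta$ is natural in $A$ and $X$. For a closed subgroup $H$ with $N\subseteq H\subseteq G$, restriction of representations gives a ring map from $\Phi^NB$ formed with respect to $G$ to $\Phi^NB$ formed with respect to $H$. It sends $[y]$ to $[y]$, so it commutes with $\Delta$.

\begin{remark}\label{agree}
Let $G$ be finite and $X$ a finite free $G$-set. By \eqref{diagonal}, $\Delta$ sends $\prod_{\bar x\in X_N}(\bar x\otimes a_{\bar x})$ to the class of $\prod_{x\in X}(x\otimes a_{\bar x})$, the fixed subspace being identified by the diagonal. This is \cite[Definition 5.1.1]{BDS}. In the remaining cases their diagonal is a ring map obtained from this one by colimits and realization, so its composite with $\bar x\otimes-$ is again $\delta_x$. Hence it agrees with $\Delta$ whenever it is defined.
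\end{remark}

\begin{thm}\label{main}
Let $G$ be a compact Lie group, $N$ a finite normal subgroup, and $X$ a $G$-space on which $N$ acts freely. Let $A$ be a retract of a cell ring, for instance an $\Sp$-cofibrant commutative orthogonal ring spectrum. Then
\[
\Delta\colon\bigwedge_{X_N}A\longrightarrow\Phi^N\bigwedge_XA
\]
is an isomorphism of commutative orthogonal $G/N$-ring spectra. It is natural in $A$ and $X$, and compatible with restriction to closed subgroups containing $N$.
\end{thm}

\begin{proof}
Naturality and compatibility with restriction were noted above. By naturality we may assume that $A$ is a cell ring. We show that $\Delta$ is inverse to the $J$-map $r$ of Corollary~\ref{rmap}, and hence is itself a $J$-map.

For $y$ as in \eqref{shape}, formulas \eqref{inverse} and \eqref{diagonal} give
\[
\Delta r[y]=v\cdot\prod_j\Delta(\bar x_j\otimes t_*a_j)=v\cdot\prod_j[\nu(x_j,a_j)]=[y].
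\]
So $\Delta r=\id$, and it only remains to see that $r$ is levelwise surjective.

A non-base point of $\overline B(U)$ is the value $z=u\cdot\prod_j(\bar x_j\otimes c_j)$ of a word. Embed $U\otimes\R[N]$ admissibly in a $G$-representation $V$. Then $U$ is free in $V$, the map $t\colon U\to V^N$ is an isometric isomorphism, and
\[
t_*z=r_V\Bigl(t(u)\cdot\prod_j\nu(x_j,c_j)\Bigr).
\]
Hence $z$ is in the image of $r$.
\end{proof}

\section{Afterthoughts}\label{sec:after}

The theorem for finite smash powers of spectra \cite[Theorem 5.3.5]{BDS} is the starting point of the earlier proof. Here it is a consequence.

\begin{cor}
Let $G$ be finite, $X$ a finite free $G$-set and $Y$ an $\Sp$-cofibrant orthogonal spectrum. Then the diagonal $Y^{\wedge X_N}\to\Phi^N(Y^{\wedge X})$ is an isomorphism.
\end{cor}

\begin{proof}
The formula in Remark~\ref{agree} defines this diagonal naturally for all maps of spectra. The spectrum $Y$ is a retract of the free ring $\bigvee_kY^{\wedge k}/\Sigma_k$, which is a retract of a cell ring. So the diagonal for $Y$ is a retract of an isomorphism.
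\end{proof}

\begin{remark}
Finiteness of $N$ is assumed in the introduction of \cite{BDS} but is not repeated in their Theorem 6.3.7. It cannot be dropped. An infinite group acting freely on $X$ preserves no nonempty finite set of letters. So Proposition~\ref{normalform}(i) gives $B(V)^N=S^{V^N}$, and $\Phi^NB\cong\Sp$ for every cell ring $A$. The derived version of this statement is in \cite[Section 2]{BHM}, where it is credited to Hill and Hopkins.
\end{remark}

\begin{remark}\label{rem:scale}
If $V^N$ is given the restricted inner product instead of that of Notation~\ref{scale}, the spaces $(\Phi^NB)(U)$ stay the same, and only the suspension coordinate is rescaled by $\sqrt{|N|}$. With that convention no natural isomorphism $\theta$ exists when $N\neq1$.

To see this, take $X=G=N$, and use Theorem~\ref{main} to identify the spaces of the target with those of $A$. For $A=\Sp$, level zero determines $\theta$, which must be $u\mapsto u/\sqrt{|N|}$. For $A=\PP(O(1))$ we have $A(\R)=S^1\vee O(1)_+$, and $\theta$ permutes the two isolated points. Naturality for the ring map $A\to\Sp$ that sends these points to $\pm1\in S^1$ then gives $|N|=1$.
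\end{remark}

\end{document}
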